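# A short proof of a fully polynomial approximation scheme for connecting disks with minimum sum of radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points in the plane, we want to centre a disk at each point so that the union is connected and the sum of the radii is minimum. Chambers et al. gave a $(1+\varepsilon)$-approximation in time $n^{O(1/\varepsilon)}$, using the $m$-guillotine method. We give a short, elementary and self-contained proof that achieves time $(n/\varepsilon)^{O(1)}$. As a complement, we show that the exact problem is NP-hard, even on a line.

## 1. Introduction

Let $P$ be a set of $n\ge2$ points in the plane, and let $D(p,r)$ denote the closed disk with centre $p$ and radius $r$. The *Connected Range Assignment* problem (CRA) asks for radii $r_p\ge0$ such that $\bigcup_{p\in P}D(p,r_p)$ is connected and the cost $\sum_p r_p$ is minimum. Connectedness of the union is equivalent to connectedness of the intersection graph of the disks. Write $\mathrm{OPT}$ for the minimum cost.

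### Previous results

Chambers, Fekete, Hoffmann, Marinakis, Mitchell, Srinivasan, Stege and Whitesides [1, Section 5] proved that CRA has a $(1+\varepsilon)$-approximation algorithm running in time $n^{O(1/\varepsilon)}$. To my knowledge this is the best previous bound, and theirs is its only proof. The proof has four stages.

1. Replace the disks by a network of axis-parallel segments.
2. Apply Mitchell's $m$-guillotine theorem [4], which adds bridges to the network and pays for them by a charging argument.
3. Enlarge and delete disks along the bridges, using a covering claim and a bound on how many disks share a point. Every cut then meets $O(1/\varepsilon)$ disks.
4. Round the radii and apply dynamic programming.

They also proved NP-hardness for planar weighted graphs with an upper bound on the radii [1, Section 3]. They left the complexity of CRA itself open.

### What is new

**Theorem 1.** *For every $0<\varepsilon\le1$, a feasible assignment of cost at most $(1+\varepsilon)\mathrm{OPT}$ can be computed deterministically in time $(n/\varepsilon)^{O(1)}$.*

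Since $1/\varepsilon\le 2^{1/\varepsilon}\le n^{1/\varepsilon}$, this implies the theorem of [1], uniformly in $n$ and $\varepsilon$. The exponent is a large absolute constant, which I have not tried to optimise.

The simplification is that stages 1–3 can be dropped. If we round first, then an optimum of the rounded problem *already* has cuts that meet only $O(1)$ disks, by a short pigeonhole argument. No solution has to be transformed and nothing has to be charged. The complete proof is in Sections 2–4 and uses no outside result.

Section 5 is independent of that proof. It answers the open question of [1], and shows that Theorem 1 cannot be made exact unless $\mathrm P=\mathrm{NP}$.

**Theorem 2.** *CRA is NP-hard, even for integer points on a line.*

### Credit for ideas

Gibson, Kanade, Krohn, Pirwani and Varadarajan [2] discovered that optimal sum-of-radii covers have separators of constant size. They used this for clustering without a connectivity constraint. Lemma 3 adapts their idea. It carries over because replacing disks by one disk that contains them preserves connectivity as well as coverage.

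The rounding is the one used in [1], where merging disks and comparing centres within a cone also appear. Recording connectivity as a partition of the boundary objects is standard [1, 4].

## 2. Rounding

Put $L=\lceil 2n/\varepsilon\rceil$. Translate and scale so that $P\subseteq[0,L]^2$ and the longer side of the bounding box of $P$ has length $L$. Then
$$L/2\le \mathrm{OPT}\le 2L.$$
For the lower bound, the projections of the disks of a feasible assignment cover that longer side. For the upper bound, one disk of radius $2L$ covers $P$.

Let $\mathcal D$ be the set of the $N=2nL$ disks $D(p,r)$ with $p\in P$ and $r\in\{1,\dots,2L\}$. A *solution* is a subfamily of $\mathcal D$ whose union is connected and contains $P$. Its *cost* is the sum of its radii.

A solution yields a feasible assignment of no greater cost: give each point the largest radius used at it, or $0$ if there is none.

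Conversely, take an optimal assignment. Drop its disks of radius $0$, each of which lies in a disk of positive radius, and round the other radii up to integers. This gives a solution of cost at most
$$\mathrm{OPT}+n\le \mathrm{OPT}+\varepsilon L/2\le(1+\varepsilon)\mathrm{OPT}.$$
So it suffices to find a solution of minimum cost in time $N^{O(1)}$.

To break ties, number the disks of $\mathcal D$ from $1$ to $N$, and define the *weight* of the $j$th disk to be its radius plus $2^{-j}$. Distinct families have distinct total weights, and the integer part of a family's weight is its cost. Hence there is a unique lightest solution $\mathcal O$, and it has minimum cost. We will compute $\mathcal O$.

## 3. Every box has a sparse cut

A *box* is a closed axis-parallel rectangle with integer corners and positive area. A *cut* of a box is a horizontal or vertical segment that splits it into two boxes.

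**Lemma 3.** *Every box $Q$ other than a unit square has a cut that meets at most $85$ disks of $\mathcal O$.*

*Proof.* For every $p\in P$ and every positive integer $\rho$,
$$\text{the disks of $\mathcal O$ contained in $D(p,\rho)$ have total radius at most $\rho$.}\tag{1}$$
Otherwise $\rho<\mathrm{cost}(\mathcal O)\le2L$, so $D(p,\rho)\in\mathcal D$, and replacing those disks by $D(p,\rho)$ gives a cheaper solution. It follows that
$$|pq|>r-1\quad\text{for distinct disks }D(p,r),\,D(q,t)\in\mathcal O,\tag{2}$$
since otherwise both disks lie in $D(p,r+t-1)$, contradicting (1).

Let $s\ge2$ be the length of the longer side of $Q$, and let $z$ be the centre of $Q$. Then $Q\subseteq D(z,s)$. Consider the disks of $\mathcal O$ that meet $Q$. Call such a disk *near* if its centre is within distance $3s$ of $z$, and *far* otherwise.

*There are at most $13$ far disks.* Divide the plane into $13$ cones with apex $z$ and angle $2\pi/13<1/2$. Suppose that two far disks $D(p,r)$ and $D(q,t)$ have their centres in the same cone, with $|zp|\ge|zq|>3s$. Walk from $p$ straight towards $z$ until reaching the circle about $z$ through $q$, and then along that circle to $q$. Since $|zp|\le r+s$, this gives
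$$|pq|\le\bigl(|zp|-|zq|\bigr)+\tfrac12|zq|\le (r+s)-\tfrac32s\le r-1,$$
contradicting (2).

*Some cut meets at most $72$ near disks.* We may assume that there are at least two near disks. Their centres are within $6s$ of one another, so by (2) their integer radii are at most $6s$. Thus they all lie in the disk of radius $12s$ about any one of their centres. By (1), their total radius is at most $12s$.

There are $s-1\ge s/2$ cuts perpendicular to the longer side of $Q$, and a disk of radius $r\ge1$ meets at most $2r+1\le3r$ of them. So one of these cuts meets at most $3\cdot12s/(s/2)=72$ near disks, and hence at most $72+13=85$ disks of $\mathcal O$. ∎

## 4. The algorithm

For a box $Q$, a *$Q$-family* is a possibly empty family $F\subseteq\mathcal D$ that covers $P\cap Q$ and all of whose disks meet $Q$. Its *boundary disks* are those that meet the boundary of $Q$. All its other disks lie inside $Q$. Its *components* are those of its intersection graph. The *signature* of $F$ consists of

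- its set of boundary disks,
- the partition of this set by the components of $F$, and
- the number of components of $F$.

Let $Q_0=[-3L,4L]^2$. This box contains every disk of $\mathcal D$ in its interior. For each box $Q\subseteq Q_0$, in order of increasing area, compute a list $T(Q)$ of $Q$-families as follows.

> **Generate.** If $Q$ is a unit square, take all $Q$-families with at most $340$ disks. Otherwise, for every cut of $Q$ into boxes $Q_1,Q_2$, take all unions $F_1\cup F_2$ with $F_1\in T(Q_1)$ and $F_2\in T(Q_2)$.
>
> **Prune.** Discard the families with more than $340$ boundary disks. Among the rest, keep only the lightest family of each signature.

Output the lightest connected family in $T(Q_0)$.

**Running time.** There are $O(L^4)$ boxes, each with $O(L)$ cuts. A unit square generates $O(N^{340})$ families. Each pruned list has at most one family per signature, and so has size $O(N^{341})$. The total time is therefore $N^{O(1)}=(n/\varepsilon)^{O(1)}$. The geometric tests only compare squared distances, so for rational input all numbers have polynomial bit length.

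**Correctness.** Let $\mathcal O_Q$ be the set of disks of $\mathcal O$ that meet $Q$. It is a $Q$-family.

**Lemma 4.** *$\mathcal O_Q$ is the lightest $Q$-family with its signature.*

*Proof.* Let $F$ be a $Q$-family with the same signature, and put $R=\mathcal O\setminus\mathcal O_Q$. Since $\mathcal O=R\cup\mathcal O_Q$ is the lightest solution, it suffices to show that $R\cup F$ is a solution.

The points of $P$ in $Q$ are covered by $F$. Every other point of $P$ lies in a disk of $R$ or in a boundary disk of $\mathcal O_Q$, and these boundary disks belong to $F$. So $R\cup F$ covers $P$.

Equality of signatures gives a bijection between the components of $F$ and those of $\mathcal O_Q$, under which corresponding components have the same, possibly empty, set of boundary disks. The disks of $R$ miss $Q$, so they can meet a component only in its boundary disks. Thus corresponding components meet the same disks of $R$. Contracting these components in the intersection graphs of $R\cup F$ and $R\cup\mathcal O_Q$ therefore gives isomorphic graphs. As $R\cup\mathcal O_Q$ is connected, so is $R\cup F$. ∎

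Call a box $Q\subseteq Q_0$ *good* if each of its four sides meets at most $85$ disks of $\mathcal O$. In that case $\mathcal O_Q$ has at most $340$ boundary disks. We show by induction on area that $\mathcal O_Q\in T(Q)$ for every good box $Q$. By Lemma 4, $\mathcal O_Q$ is never pruned, so we need only check that it is generated.

- If $Q$ is a unit square, no disk of $\mathcal D$ fits inside it. So $\mathcal O_Q$ consists of at most $340$ boundary disks, and it is generated.
- Otherwise, split $Q$ into $Q_1,Q_2$ by the cut of Lemma 3. Each side of $Q_1$ or $Q_2$ is this cut or is contained in a side of $Q$, so both boxes are good. By induction, $\mathcal O_Q=\mathcal O_{Q_1}\cup\mathcal O_{Q_2}$ is generated.

Finally, $Q_0$ is good because its sides meet no disk. Hence $\mathcal O=\mathcal O_{Q_0}\in T(Q_0)$. Every connected family in $T(Q_0)$ is a solution, so the algorithm outputs $\mathcal O$. This proves Theorem 1. ∎

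## 5. Complement: the exact problem is NP-hard

*Proof of Theorem 2.* We reduce from Subset Sum, which is NP-complete [3]. An instance consists of positive integers $a_1,\dots,a_m$ with sum $A$ and an integer $0\le t\le A$. The question is whether some subset of the $a_i$ sums to $t$. Put
$$\sigma_i=(-1)^{m-i},\qquad b_i=3^{i+1}A,\qquad H=t+\sum_{i=1}^m\sigma_ib_i .$$
Let $P\subset\mathbb Z$ consist of $0$, $2H$, and the $m$ *pairs* $\{b_i,\ b_i+\sigma_ia_i\}$. These numbers have polynomial bit length. Since
$$b_1>A,\qquad b_{i+1}-A>2(b_i+A),\qquad 2H\ge\tfrac43b_m>b_m+A,$$
the pairs lie one after another inside $(0,2H)$.

Disks centred on a line intersect exactly when their intervals on that line do. The intervals of a feasible assignment must cover $[0,2H]$. Hence $\mathrm{OPT}\le H$ if and only if there is a subdivision $0=x_0<x_1<\dots<x_k=2H$ whose midpoints $y_j=(x_{j-1}+x_j)/2$ all belong to $P$. We show that such a subdivision exists if and only if some subset sums to $t$.

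Suppose that $\sum_{i\in S}a_i=t$. Let $y_i=b_i+\sigma_ia_i$ for $i\in S$, and $y_i=b_i$ otherwise. Define $x_0=0$ and $x_i=2y_i-x_{i-1}$. Since $y_1>0$ and $y_{i+1}>2y_i$, induction gives $x_{i-1}<y_i<x_i\le2y_i$. Also $x_m=2\sum_i\sigma_iy_i=2H$. This is the required subdivision.

Conversely, suppose that a subdivision exists. Telescoping gives
$$H=\sum_{j=1}^k(-1)^{k-j}y_j.$$
Every midpoint belongs to a pair. If both points of a pair are midpoints, they are consecutive and so have opposite signs in this sum. Thus pair $i$ contributes $\tau_ib_i+e_i$, where $\tau_i\in\{-1,0,1\}$ and $|e_i|\le a_i$. If $\tau_i\ne0$, then exactly one point of the pair is used, and $e_i\in\{0,\tau_i\sigma_ia_i\}$. By the definition of $H$,
$$\sum_i(\tau_i-\sigma_i)b_i=t-\sum_ie_i .$$
The left side is a multiple of $9A$ and the right side has absolute value at most $2A$, so both vanish. Base-$3$ expansions with digits $-1,0,1$ are unique, so $\tau_i=\sigma_i$ for every $i$. Hence $e_i\in\{0,a_i\}$ for every $i$, and $\sum_ie_i=t$. ∎

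**Remark.** Points on a line form a weighted path, which is a planar weighted graph. After scaling so that $H=\beta$, an upper bound $\beta$ on the radii does not affect whether $\mathrm{OPT}\le H$. So this reduction also proves the hardness theorem as stated in [1, Section 3]. Unlike the reduction there, it uses exponentially large numbers, and so gives only weak NP-hardness.
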